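\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bT}{\mathbf T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\title[Classification of simple modules]{Classification of simple modules over the Sklyanin algebra and
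Kleinian singularities and of simple weight modules over $U_q(\fsl_3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two finitely generated noetherian domains of Krull dimension one with the same skew field of
fractions have the same simple modules, up to finitely many exceptions. Combining the underlying
correspondence with embeddings into algebras of difference and differential operators, we classify, in the
sense of Block, three families of modules. These are all simple modules over the four-dimensional Sklyanin
algebra at a point of infinite order, all simple weight modules over $U_q(\fsl_3)$ for $q$ not a root of unity
(with arbitrary weight multiplicities), and all simple modules over the noncommutative deformations of Kleinian
singularities of every Dynkin type.
\end{abstract}
\maketitle

\noindent{\bf Keywords:} simple module, weight module, Sklyanin algebra, quantum group, Askey--Wilson algebra,
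Kleinian singularity

\noindent{\bf Mathematics Subject Classification} 2020: 16D60, 16S38, 17B37

\section{Introduction and description of the results}\label{s1}

There are few noncommutative algebras for which all simple modules are known. The model result is due to
Block \cite{Bl}. Apart from weight modules, the simple modules over the first Weyl algebra $\bA$ and over
$\fsl_2$ are the socles of simple modules over $\C(t)[\frac{d}{dt}]$, so they are indexed by irreducible
differential equations. Throughout the paper a \emph{classification} is meant in this sense: irreducible
differential or difference equations are taken as the parameters. Block's theorem was extended to generalized
Weyl algebras and related rings in \cite{Ba,BO}. This covers $U_q(\fsl_2)$, the quantum torus and the
deformations of Kleinian singularities of type $A$.

L\"u, Mazorchuk and Zhao \cite{LMZ} classified the simple weight modules over the ageing algebra by embedding
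the centralizer of the Cartan subalgebra, modulo central characters, into $\bA$ and then applying Block's
theorem. Centralizers were later used for other algebras, see for example \cite{BL}. Very recently
Grantcharov, Hartwig and Nguyen \cite{GHN} classified all simple weight modules over $\fsl_3$.

We consider three problems which, to our knowledge, have remained open. The first is to find all irreducible
representations of the Sklyanin algebra \cite{Sk1,Sk2}, the elliptic analogue of $U(\fsl_2)$. The finite
dimensional ones were determined by Smith and Staniszkis \cite{SS2}. The second is to find all simple weight
modules over $U_q(\fsl_3)$, see \cite{P} for modules with finite dimensional weight spaces. The third is to find
all simple modules over the deformed Kleinian singularities of Crawley-Boevey and Holland \cite{CH}. Here type
$A$ is covered by \cite{Ba} and the centralizers for $\fsl_3$ are of type $D_4$, while we know of no such
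result in type $E$.

We follow the idea of \cite{LMZ} and embed the algebra, or the centralizer, into an algebra of operators in one
variable. In \cite{Bl,Ba,LMZ} modules are then compared by Ore localization at a commutative subalgebra of
functions. This tool is not available for our embeddings. For instance, the image of the Sklyanin algebra
contains no nonconstant function. Our starting point is that it suffices for the two algebras to have the same
skew field of fractions. The simple modules which are missed can then be read off from the quotient of the
larger algebra by the smaller one. For hereditary rings this is part of Goodearl's description of overrings
\cite{G}, and our proof is an elementary argument with torsion classes in the same spirit. Most of the work
consists in computing the quotient and in proving that socles exist. A related dictionary between difference
equations and sheaves on noncommutative surfaces is developed by Rains in \cite{Ra}. We do not use it.

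Section~\ref{s2} contains preliminaries. In Section~\ref{s3} we compare the simple modules over a domain and over
its overring (Theorem~\ref{thm3}) and deduce the birational invariance of simple modules
(Corollary~\ref{cor4}). In Section~\ref{s4} we classify the simple modules over the Sklyanin algebra
(Theorem~\ref{thmSk}). For a nonzero central character they are either analogues of Verma modules or are indexed
by irreducible symmetric elliptic difference equations. Section~\ref{s5} treats Askey--Wilson algebras. In
Section~\ref{s6} we identify the centralizers for $U_q(\fsl_3)$ with such algebras and classify the simple weight
modules (Theorem~\ref{thmUq}). Once a central character and a weight are fixed, these correspond to simple
modules over the quantum torus, with finitely many explicit exceptions. Kleinian singularities are treated in
Section~\ref{s7} (Theorem~\ref{thmKl}).

\section{Preliminaries}\label{s2}

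All algebras are over $\C$ and all modules are left modules. We write $\Irr(R)$ for the set of isomorphism
classes of simple $R$-modules and $\soc_RV$ for the socle of an $R$-module $V$. For $\Sigma\subset\Irr(R)$, a
\emph{$\Sigma$-module} is an $R$-module all of whose simple subquotients belong to $\Sigma$. The class of
$\Sigma$-modules is closed under submodules, quotients, extensions and sums.

A left noetherian domain $R$ has a skew field of fractions $Q(R)$. An \emph{overring} of $R$ is an algebra $C$ with
$R\subset C\subset Q(R)$. An $R$-module is \emph{torsion} if each of its vectors has a nonzero annihilator. If
$C\ne Q(R)$, then every simple $C$-module is torsion over $R$. Indeed, the maximal left ideals of $C$ are
nonzero and hence meet $R$ nontrivially. The domain $R$ has \emph{Krull dimension one} if it is not a skew field
and $R/Ra$ has finite length for every $a\neq0$.

\begin{lem}\label{lem1}
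Let $R$ be a finitely generated left noetherian domain which is not a skew field. Assume that $R$ has an algebra
filtration by finite dimensional subspaces $R_n$ with $\dim R_n/R_{n-1}=O(n)$.
\begin{enumerate}[$($a$)$]
\item A descending chain of submodules in a finitely generated torsion module has only finitely many infinite
dimensional factors.
\item Assume that, for each finitely generated torsion module, the dimensions of its finite dimensional quotients
are bounded. Then $R$ has Krull dimension one. The assumption holds if $R$ has a smallest ideal of finite
codimension.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\neq a\in R_e$ the image of $R_n$ in $R/Ra$ has dimension at most $\dim R_n-\dim R_{n-e}=O(n)$. Hence, if
$X_0$ is a finite dimensional generating subspace of a torsion module $X$, then $X_n=R_nX_0$ has dimension
$O(n)$. Suppose that $R_d$ generates $R$. An infinite dimensional subquotient $Y/Y'$ of $X$ is finitely generated,
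so the image of $Y\cap X_n$ in it has dimension at least $n/d-O(1)$. Along a chain these dimensions add up to
at most $\dim X_n$. This proves claim~(a).

By claim~(a), an infinite strictly descending chain in $R/Ra$ would produce a finitely generated torsion module
with arbitrarily large finite dimensional quotients. If $J$ is the smallest ideal of finite codimension, then all
finite dimensional quotients of $X$ are quotients of the finite dimensional module $X/JX$. Claim~(b) follows.
\end{proof}

\section{Simple modules over overrings}\label{s3}

In this section $R$ is a left noetherian domain, $C$ is an overring of $R$ and $\Sigma\subset\Irr(R)$.

\begin{lem}\label{lem2}
Assume that $C$ is generated as a ring by a left $R$-submodule $Y\supset R$. If $Y/R$ is a $\Sigma$-module, then so
is $C/R$.
\end{lem}

\begin{proof}
The ring $C$ is the union of the $R$-submodules $Y^n$, and $Y^{n+1}=\sum_{w\in Y^n}Yw$. Thus $Y^{n+1}/Y^n$ is a sum
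of quotients of the modules $Yw/Rw\cong Y/R$, where $w\ne0$.
\end{proof}

\begin{thm}\label{thm3}
Assume that $C/R$ is a $\Sigma$-module.
\begin{enumerate}[$($a$)$]
\item Each simple $R$-module $N\notin\Sigma$ embeds into a simple $C$-module $V$, which is unique up to
isomorphism. Every nonzero $R$-submodule of $V$ contains $N$.
\item Let $R$ have Krull dimension one and let $C\neq Q(R)$. Then $V\mapsto\soc_RV$ is a bijection from the set of
simple $C$-modules that contain no module from $\Sigma$ onto $\Irr(R)\setminus\Sigma$.
\item If $\Sigma$ is finite and $C$ has Krull dimension one, then only finitely many simple $C$-modules contain a
module from $\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
If $Y$ is an $R$-submodule of a $C$-module, then $CY/Y$ is a sum of quotients of $C/R$ and hence is a
$\Sigma$-module. In particular, the largest $\Sigma$-submodule of a $C$-module is stable under $C$.

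To prove claim~(a), write $N=R/I$ and set $X=C/CI=C\otimes_RN$. As $CI/I$ is a $\Sigma$-module and $N\notin\Sigma$,
we have $R\not\subset CI$. So $N$ embeds into $X$ and $X/N$ is a $\Sigma$-module. Let $X'$ be the largest
$\Sigma$-submodule of $X$. It is a proper $C$-submodule. Any proper $C$-submodule of $X$ meets the generating
submodule $N$ trivially, so it embeds into $X/N$ and therefore lies in $X'$. Thus $V=X/X'$ is the unique simple
quotient of $X$. It contains $N$, and every simple $C$-module containing $N$ is a quotient of $X$. Finally, an
$R$-submodule of $V$ not containing $N$ embeds into $V/N$. It is then a $\Sigma$-module and hence is zero.

Under the assumptions of claim~(b), every simple $C$-module is torsion and so contains a simple $R$-module. Hence
claim~(b) follows from claim~(a).

For each $N\in\Sigma$ choose $0\ne a_N\in R$ which annihilates a nonzero vector of $N$. A simple $C$-module
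containing $N$ is a quotient of $C/Ca_N$. This implies claim~(c).
\end{proof}

\begin{cor}\label{cor4}
Let $R$ and $R'$ be finitely generated left noetherian domains of Krull dimension one with $Q(R)=Q(R')$, and let $C$
be the algebra which they generate. Then the correspondence $\soc_RV\leftrightarrow\soc_{R'}V$, where
$V\in\Irr(C)$, gives a bijection between cofinite subsets of $\Irr(R)$ and $\Irr(R')$.
\end{cor}

\begin{proof}
Let $Y$ be the $R$-module generated by $1$ and finitely many generators of $R'$. Then $Y/R$ has finite length. By
Lemma~\ref{lem2}, $C/R$ is a $\Sigma$-module for a finite set $\Sigma$. Similarly, $C/R'$ is a $\Sigma'$-module
for a finite set $\Sigma'\subset\Irr(R')$. Every simple $R$-module is a subquotient of $Q(R)/R$. So if $C=Q(R)$,
then $\Irr(R)$ and $\Irr(R')$ are finite and there is nothing to prove.

Let $C\ne Q(R)$. By Theorem~\ref{thm3}(b) and symmetry, it is enough to show that only finitely many $V\in\Irr(C)$
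contain some $N\in\Sigma$ but no module from $\Sigma'$. Take $a_N$ as above and $0\ne b_N\in Ca_N\cap R'$. Then $V$
is a quotient of $C/Cb_N$, and the cokernel of $R'/R'b_N\to C/Cb_N$ is a $\Sigma'$-module. Therefore $\soc_{R'}V$,
which determines $V$, is one of the finitely many composition factors of $R'/R'b_N$.
\end{proof}

\begin{exa}\label{ex5}
Let $p\in\C^*$ not be a root of unity. The \emph{quantum torus} $\bT$ is generated by $z^{\pm1}$ and $\tau^{\pm1}$
with $z\tau=p\tau z$. It is a simple noetherian domain and has Krull dimension one by Lemma~\ref{lem1}. Its
overring $\C(z)[\tau^{\pm1}]$ is obtained by adjoining the elements $(z-\zeta)^{-1}$, $\zeta\in\C^*$. So
Theorem~\ref{thm3} recovers the known description of $\Irr(\bT)$, see \cite{Ba,BO}. It consists of the modules
$\bT/\bT(z-\zeta)$, where $\zeta\in\C^*/p^{\Z}$, and of the socles of the simple $\C(z)[\tau^{\pm1}]$-modules. The
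latter correspond to irreducible $p$-difference equations.
\end{exa}

\section{Simple modules over the Sklyanin algebra}\label{s4}

Fix a lattice $\Lambda=\Z+\Z\omega$ and a number $\eta\in\C$ of infinite order in $\C/\Lambda$. Let $\cS$ be the
corresponding Sklyanin algebra \cite{Sk1}. It is a graded algebra with four generators of degree one and six
quadratic relations, and it has two central elements $\Omega_1,\Omega_2$ of degree two. By Schur's lemma they act on
a simple module by a pair of scalars $\chi$, which we call the \emph{central character}.

Let $\theta$ be the odd Jacobi theta function. For $r\ge2$ and $c\in\C$, let $\Theta^r_c$ be the $r$-dimensional span
of the products $\theta(z-a_1)\cdots\theta(z-a_r)$ with $\sum a_i=c$. The space $\Theta^2_0$ consists of the multiples
of the even functions $e_u=\theta(z+u)\theta(z-u)$. Let $P_k$ be the $(k+1)$-dimensional space of homogeneous
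polynomials of degree $k$ in a basis of $\Theta^2_0$. Denote by $\sigma$ the shift $f(z)\mapsto f(z+\eta)$ and,
as in \cite{Ro}, set
$$D(f)=\frac{f(z)\sigma-f(-z)\sigma^{-1}}{\theta(2z)}.$$
For an even function $e$ we have
\begin{equation}\label{eq41}
e\,D(f)=D(ef),\qquad D(f)\,e=D\big(f(z)e(z+\eta)\big).
\end{equation}
Let $R^c$ be the algebra generated by $D(\Theta^4_c)$. We will use the following known facts.

\begin{enumerate}
\item[(S1)] For each $c$ there is an epimorphism $\cS\to R^c$ which identifies $\cS_1$ with $D(\Theta^4_c)$.
Suitably normalized, $\Omega_1$ and $\Omega_2$ are sent to the scalars $\theta(\frac c2+\eta)^2$ and
$\theta(\frac c2)\theta(\frac c2+2\eta)$. The algebra $R^{2k\eta}$ preserves $P_k$. See \cite{Sk2}.
\item[(S2)] The algebra $\cB=\cS/(\Omega_1,\Omega_2)$ is isomorphic to the twisted homogeneous coordinate ring
generated by $\theta(2z)^{-1}\Theta^4_c\,\sigma$. It is a noetherian domain, and $\cB_n$ is the space of sections of a
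line bundle of degree $4n$ on $\C/\Lambda$. A finitely generated graded torsion $\cB$-module has a finite graded
filtration whose factors have dimension at most one in each degree. See \cite{SS1,AV}.
\item[(S3)] Let $W\subset\cS_1$ correspond to the functions divisible by $\theta(z-a)\theta(z-a')$. Then $\cS/\cS W$
is a line module. In particular, all its proper graded quotients have bounded Hilbert functions. See \cite{LS}.
\item[(S4)] Every nontrivial finite dimensional simple $\cS$-module is a twist of some $P_k$ by a graded
automorphism of $\cS$. Two such modules with the same central character differ at most by the twist with the sign
automorphism, which acts on $\cS_1$ as $-1$. See \cite{SS2} and \cite{LS}.
\end{enumerate}

The two scalars in (S1) have no common zero, and their ratio takes all values in $\mathbb P^1$. Thus, after a twist by a
graded automorphism, every $\chi\ne0$ is realized by an epimorphism $\cS\to R^c$. Fix $\chi\neq0$ and such an
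epimorphism, and write $R=R^c$. \emph{If $\chi$ is the central character of a finite dimensional module, we use
{\rm(S4)} to make this choice with $c=2k\eta$, $k\ge0$.} Filter $R$ by the degree in the generators. The associated
graded algebra of $\cS/(\Omega_i-\chi_i)$ is a quotient of $\cB$, while taking coefficients at $\sigma^n$ maps $\gr R$
onto $\cB$. Comparing dimensions, we get
$$R\cong\cS/(\Omega_1-\chi_1,\Omega_2-\chi_2),\qquad \gr R\cong\cB.$$

By \eqref{eq41}, for $h\in\Theta^2_{c+2\eta}$ and $e\in\Theta^2_0$ the operator $D(h)e$ belongs to $D(\Theta^4_c)$.
For $u\in\C$ define
$$M_u=R\Big/\sum_{h\in\Theta^2_{c+2\eta}}R\,\big(D(h)e_u\big).$$
These modules play the role of Verma modules. The ratio of two basis elements of $\Theta^2_{c+2\eta}$ is an elliptic
function of degree two which is invariant under $z\mapsto c+2\eta-z$. Consequently,
\begin{equation}\label{eq42}
\text{this ratio is not even unless }c+2\eta\in\Lambda.
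\end{equation}

\begin{lem}\label{lem6}
{\hspace{2mm}}
\begin{enumerate}[$($a$)$]
\item The algebra $R$ has Krull dimension one.
\item Each $M_u$ is a direct sum of at most two simple modules, and they are infinite dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
If $R$ has no nonzero finite dimensional modules, then claim~(a) follows from Lemma~\ref{lem1}. So let $c=2k\eta$. The
finite dimensional simple $R$-modules are then $P_k$ and its sign twist.

{\bf Step 1}: Let $e,e'$ be a basis of $\Theta^2_0$, let $0\ne f\in\Theta^2_c$, and set $d=eD(f)$ and $d'=e'D(f)$. On a
finite dimensional module $N$ of length $m$ the kernel of $d$ has dimension at least $m$.

By \eqref{eq41} we have $d,d'\in R$. The map $v\mapsto(dv,d'v)$ takes $N$ into
$$Z(N)=\big\{(v,v')\in N^2\mid (D(h)e')v=(D(h)e)v'\text{ for all }h\in\Theta^2_{c+2\eta}\big\}.$$
By \eqref{eq42}, no nonzero meromorphic function is annihilated by all $D(h)$. Hence $Z(P_k)$ is given by the
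equation $e'v=ev'$ and has dimension $k$. The same holds for the sign twist. The functor $Z$ is left exact, so
$\dim Z(N)\le mk$. As $\dim N=m(k+1)$, the assertion follows.

{\bf Step 2}: For a finitely generated torsion module $X$, one can choose $d$ so that $\dim X/dX<\infty$.

The module $X$ is a quotient of a finite direct sum of modules $R/Ra$ with $a\ne0$. The zeros of $ef$ are $\pm u$, $w$ and
$c-w$, where $u$ and $w$ are arbitrary. Choose them outside the $(\Z\eta+\Lambda)$-orbits of the zeros of the leading
terms of all these $a$, viewed as sections of line bundles. Let $a$ have degree $r$. The leading terms of $dR_{n-1}$ and of
$R_{n-r}a$ are the sections in $\cB_n$ which vanish on two disjoint divisors, of degrees $4$ and $4r$ respectively. By
the Riemann--Roch theorem they span $\cB_n$ for $n>r+1$. Hence $R/(dR+Ra)$ is finite dimensional, as required.

If $N$ is a finite dimensional quotient of $X$ of length $m$, the two steps give $m\le\dim N/dN\le\dim X/dX$. Now
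claim~(a) follows from Lemma~\ref{lem1}(b).

To prove claim~(b), note first that $M_u$ has no nonzero finite dimensional quotients. Indeed, by \eqref{eq42} no
nonzero element of $P_k$ is annihilated by all $D(h)e_u$. Further, $M_u$ is a $\Z/2$-graded quotient of a line module
as in (S3). Take a central element $\Omega$ of degree two which acts on $M_u$ as $1$. Multiplying by powers of $\Omega$, we can
lift any even or odd element of $M_u$ to a homogeneous element of the line module. Thus a proper $\Z/2$-graded quotient of
$M_u$ is a quotient of $Y/(\Omega-1)Y$, where $Y$ is a graded module with bounded Hilbert function. In this quotient
the image of $Y_n$ is contained in that of $Y_{n+2}$. So it is finite dimensional, and hence zero.

By claim~(a), the torsion module $M_u$ has finite length. The sum of a simple submodule and its image under the parity
involution is a graded submodule, and therefore equals $M_u$. This completes the proof.
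\end{proof}

Next we construct an overring of $R$. Let $\F$ be the field of elliptic functions and let $\iota$ be the reflection
$f(z)\mapsto f(-z)$. Set
$$\tau=g\sigma,\qquad g(z)=\frac{\theta(z-a)}{\theta(z+a+\eta)},\qquad\text{where } 2a+\eta=c.$$
Since $g(-z)g(z-\eta)=1$, we have $\iota\tau\iota=\tau^{-1}$. For $f\in\Theta^4_c$, both $f(z)/\theta(2z)$ and $g$ have
multipliers $1$ and $e^{2\pi ic}$ with respect to the periods $1$ and $\omega$. So their ratio $\tilde f$ lies in $\F$, and
\begin{equation}\label{eq43}
D(f)=\tilde f(z)\tau+\tilde f(-z)\tau^{-1}.
\end{equation}
Let $\cL=\F[\tau^{\pm1}]$ be the algebra of elliptic difference operators, and let $\cK\subset\cL$ be the subalgebra of
operators commuting with $\iota$. Then $\cB\subset\cL$ and $R\subset\cK$.

The algebra $\cL$ is a Euclidean domain, so its simple modules are given by its irreducible elements. By Galois descent for
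$\F/\F^\iota$, the algebra $\cK$ is Morita equivalent to the skew group algebra over $\F$ of the infinite dihedral group
$\langle\tau,\iota\rangle$. Thus a simple $\cK$-module is the space of $\iota$-invariants in an irreducible semilinear
representation of this group. Such a representation has finite dimension $r$ over $\F$, which we call the \emph{rank}. In
other words, simple $\cK$-modules correspond to irreducible \emph{symmetric} elliptic difference equations
$$y(z+\eta)=G(z)y(z),\qquad G\in GL_r(\F),\quad G(-z)G(z-\eta)=1,$$
up to gauge transformations by even matrices.

Let $\Sigma$ be the set of simple summands of the modules $M_u$, $u\in\C$.

\begin{lem}\label{lem7}
{\hspace{2mm}}
\begin{enumerate}[$($a$)$]
\item The algebra $\cK$ is an overring of $R$, and $\cK/R$ is a $\Sigma$-module.
\item If a simple $\cK$-module contains a module from $\Sigma$, then $c+2\eta\in\Lambda$ and its rank is at most two.
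\end{enumerate}
\end{lem}

\begin{proof}
The ratios of elements of $\Theta^4_c$ are not all even, so the functions $\tilde f$ span $\F$ over $\F^\iota$. By
induction on the order of an operator, $\cK$ is generated by $R$ and $\F^\iota$. The algebra $\F^\iota$ is generated by the
functions $e/e_u$, where $e\in\Theta^2_0$ and $u\in\C$. As $(D(h)e_u)(e/e_u)=D(h)e\in R$, these functions lie in $Q(R)$, and
$(R+R\,e/e_u)/R$ is a quotient of $M_u$. Claim~(a) now follows from Lemma~\ref{lem2}.

By Lemma~\ref{lem6}(b), a module as in claim~(b) has a vector $v\ne0$ which is annihilated by all $D(h)e_u$ for some $u$. By
\eqref{eq43}, this gives two $\F$-linear relations between $\tau v$ and $\tau^{-1}v$ in the semilinear representation. They must
be proportional, so $c+2\eta\in\Lambda$ by \eqref{eq42}. Moreover, $\F v+\F\tau v$ is stable under $\tau^{\pm1}$ and $\iota$.
\end{proof}

It remains to consider the zero central character. Set $\cB_+=\bigoplus_{n>0}\cB_n$. By (S1) and (S4), the trivial module is
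the only finite dimensional simple $\cB$-module.

\begin{lem}\label{lem8}
{\hspace{2mm}}
\begin{enumerate}[$($a$)$]
\item The algebra $\cL$ is an overring of $\cB$, and all simple subquotients of $\cL/\cB$ are trivial.
\item A simple $\cL$-module $V$ contains a simple $\cB$-module if and only if $bv=v$ for some $b\in\cB_+$ and $0\ne v\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
The ratios of elements of $\cB_1$ generate the field $\F$, so $\cL\subset Q(\cB)$. The module $\cL/\cB$ is graded and torsion.
By (S2), for claim~(a) it suffices to consider a finitely generated graded module $X$ with $\dim X_n\le1$ for all $n$. We have
$\cB_1X_n=X_{n+1}$ for large $n$. Looking at highest components, we see that each infinite dimensional submodule $Y$ has
finite codimension. Then a power of $\cB_+$ annihilates $X/Y$, so $Y\supset X_{\ge n}$ for large $n$. If $Y/Y'$ is infinite
dimensional, then $Y'$ is finite dimensional, and $Y'\subsetneq Y'+X_{\ge n}\subsetneq Y$ for large $n$. So $Y/Y'$ is not simple.

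No nonzero vector of $V$ is annihilated by $\cB_+$. Hence a simple submodule equals $\cB_+v$ for each of its nonzero vectors $v$,
which gives one implication in claim~(b). Conversely, let $bv=v$ and $X=\cB v$, so that $\cB_+X=X$. The Rees algebra of $\cB_+$ is
the degree zero part of the noetherian algebra $\cB[x,y]$ with $\deg x=\deg y=-1$. It is therefore noetherian, and the
Artin--Rees lemma applies. For any submodule $Y\subset X$ and large $n$ it gives $Y=\cB_+^nX\cap Y\subset\cB_+Y$. Thus $X$ has no
nonzero finite dimensional subquotients, and it has finite length by Lemma~\ref{lem1}(a).
\end{proof}

We can now state the main result of this section.

\begin{thm}\label{thmSk}
The following modules are simple, and every simple $\cS$-module is isomorphic to one of them.
\begin{enumerate}[$($i$)$]
\item The trivial module.
\item The module $\soc_{\cB}V$, where $V$ is a simple $\cL$-module in which some nonzero vector is fixed by an element of $\cB_+$.
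\item For $\chi\ne0$, a simple summand of $M_u$, where $u\in\C$.
\item For $\chi\neq0$, the module $\soc_RV$, where $V$ is a simple $\cK$-module. If $c+2\eta\in\Lambda$, we omit those $V$ which
contain a module from {\rm(iii)}. They all have rank at most two.
\end{enumerate}
The four families are disjoint. In {\rm(ii)} and {\rm(iv)} the socle determines $V$ up to isomorphism.
\end{thm}

\begin{proof}
For $\chi=0$ combine Lemma~\ref{lem8} with Theorem~\ref{thm3}(a). For $\chi\ne0$ combine Lemmas~\ref{lem6} and \ref{lem7} with
Theorem~\ref{thm3}(b).
\end{proof}

\begin{rem}
The finite dimensional module $P_k$ occurs in (iv) as the socle of the rank one module $\F^\iota P_k$. The family (iii) is listed
with repetitions. See \cite{LS} for the homomorphisms between line modules.
\end{rem}

\section{Simple modules over Askey--Wilson algebras}\label{s5}

We return to the quantum torus $\bT$ of Example~\ref{ex5}. For $f\in\C(z)$ write $f^{[k]}(z)=f(p^kz)$, so that
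$f\tau^k=\tau^kf^{[k]}$. Fix $a,a',b,b'\in\C^*$ and $\phi_1,\phi_0,\phi_{-1}\in\C$, and set
\begin{gather*}
\alpha=az+a'z^{-1},\qquad\beta=bz+b'z^{-1},\\
\phi=p^{-1}ab\,z^2+\phi_1z+\phi_0+\phi_{-1}z^{-1}+p\,a'b'z^{-2}.
\end{gather*}
In this section $R$ is the subalgebra of $\bT$ generated by
\begin{equation}\label{eq51}
A=\tau+\alpha,\qquad B=\beta+\tau^{-1}\phi.
\end{equation}
This is Zhedanov's Askey--Wilson algebra \cite{Z}, with a fixed value of the Casimir element, written in the split form of
\cite{T}. Let $R_n$ be the span of the words of length at most $n$ in $A$ and $B$.

We first present $R$ as an intersection of three generalized Weyl algebras, in the manner of the upper bounds of \cite{BZ}. Set
$$A_+=\tau+az,\qquad A_-=\tau+a'z^{-1},\qquad u_\pm=\tau^{-1}z^{\pm1}.$$
Let $G_\pm$ be the algebra generated by $u_\pm$, $u_\pm^{-1}$, $\tau^{-1}$ and $A_\pm$. Grade $\bT$ by $\deg\tau=1$ and $\deg z=\pm1$.
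Then $G_\pm$ consists of the elements whose component of degree $n$ lies in $A_\pm^n\C[u_\pm,u_\pm^{-1}]$ for each $n>0$. Let $G_0$ be
generated by $z^{\pm1}$, $\tau$ and $\tau^{-1}\phi$. It consists of the elements whose term with $\tau^{-n}$ lies in
$(\tau^{-1}\phi)^n\C[z^{\pm1}]$ for each $n>0$.

\begin{lem}\label{lem11}
{\hspace{2mm}}
\begin{enumerate}[$($a$)$]
\item We have $R=G_+\cap G_-\cap G_0$.
\item The words $A^iB^j$ and $A^iBAB^j$, where $i,j\ge0$, form a basis of $R$. We have $\dim R_n/R_{n-1}=2n$ for $n>0$, and $R$ is
noetherian.
\item An element of $R$ which involves no negative powers of $\tau$ lies in $\C[A]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bT_n$ be the span of the $z^i\tau^k$ for which $(i,k)$ lies in the triangle with vertices $(0,n)$ and $(\pm2n,-n)$. This is an
algebra filtration of $\bT$, and $A,B\in\bT_1$. For $f\in\bT_n$ let $f_+$, $f_-$ and $f_0$ be the sums of the terms of $f$ on the right, left
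and bottom sides of the triangle. The choice of the extreme coefficients of $\phi$ gives
$$B_+=bA_+u_+,\qquad B_-=b'A_-u_-,\qquad B_\pm A_\pm=p^{\pm1}A_\pm B_\pm.$$
In particular, $R$ is contained in $G=G_+\cap G_-\cap G_0$.

Let $n>0$ and $f\in G\cap\bT_n$. Then $f_0$ is a scalar multiple of $(\tau^{-1}\phi)^n$, and $f_\pm=A_\pm^nh_\pm(u_\pm)$ for polynomials
$h_\pm$ of degree at most $n$. If $f_0=0$, then both polynomials have degree less than $n$. If also $f_+=0$, then $h_-(0)=0$. Hence
$$\dim\,(G\cap\bT_n)/(G\cap\bT_{n-1})\le1+n+(n-1)=2n.$$
On the other hand, claim~(b) lists $2n$ words of length $n$. For a word with $j$ letters $B$, the polynomials $h_\pm$ are nonzero multiples
of $u_\pm^j$. For $0<j<n$ there are two such words, and their pairs $(h_+,h_-)$ differ by the factors $(p,p^{-1})$. So the $2n$ pairs are
linearly independent. It follows that $R_n=G\cap\bT_n$ and that the listed words form a basis. It also follows that $\gr R$ is a subdirect
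product of the two quantum planes generated by $A_\pm$ and $B_\pm$. Hence $\gr R$ and $R$ are noetherian. This proves claims~(a) and (b).

For $j>0$, the lowest terms in $\tau$ of $A^iB^j$ and $A^iBAB^{j-1}$ are
$$(\tau^{-1}\phi)^j(\alpha^{[-j]})^i\qquad\text{and}\qquad(\tau^{-1}\phi)^j(\alpha^{[-j]})^i\alpha^{[1-j]}.$$
They are linearly independent since $\alpha^{[1]}\notin\C(\alpha)$. Claim~(c) follows.
\end{proof}

\begin{lem}\label{lem12}
The algebra $R$ has a smallest ideal of finite codimension. In particular, it has Krull dimension one.
\end{lem}

\begin{proof}
For $r\in R$ set
$$\Pi_k(r)=A^2r-(p^k+p^{-k})ArA+rA^2+aa'(p^k-p^{-k})^2r.$$
If $A$ is replaced by $\alpha$, this operator becomes
\begin{equation}\label{eq52}
\tau^jf\mapsto\tau^jf\,(\alpha^{[j]}-\alpha^{[k]})(\alpha^{[j]}-\alpha^{[-k]}),\qquad f\in\C(z).
\end{equation}

{\bf Step 1}: The Askey--Wilson relations.

By \eqref{eq52}, the coefficient of $\Pi_1(B)$ at $\tau^{-1}$ vanishes. So $\Pi_1(B)\in\C[A]$ by Lemma~\ref{lem11}(c). The elements $z^{-1}$ and
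$\tau^{-1}\phi$ satisfy the same relation as $z$ and $\tau$, and $A=\alpha+(\tau^{-1}\phi)^{-1}\phi^{[1]}$. With respect to these elements the
pair $(B,A)$ again has the form \eqref{eq51}, with parameters $(b',b,a',a)$ in place of $(a,a',b,b')$. Therefore
\begin{equation}\label{eq53}
B^2A-(p+p^{-1})BAB+AB^2+bb'(p-p^{-1})^2A\in\C[B].
\end{equation}

{\bf Step 2}: After a conjugation in $\C(z)((\tau))$ we have $A=\alpha$ and $B=\tau^{-1}\phi+h_0+\tau h_1$, where $h_0,h_1\in\C(z)$ and $h_1\ne0$.

Set $w=\sum_{k\ge0}\tau^kw_k$, where $w_0=1$ and $w_k=w_{k-1}/(\alpha-\alpha^{[k]})$. Then $w^{-1}Aw=\alpha$. Write
$w^{-1}Bw=\tau^{-1}\phi+\sum_{k\ge0}\tau^kh_k$. From $\Pi_1(B)\in\C[A]$ and \eqref{eq52} we get $h_k=0$ for $k\ge2$. Comparing constant terms, we find
$$h_0=\beta+\psi-\psi^{[-1]},\qquad\text{where }\ \psi=\frac{\phi^{[1]}}{\alpha-\alpha^{[1]}}=\frac{pb}{1-p}\,z+O(1)\ \text{ as }z\to\infty.$$
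Hence $h_0(\infty)=0$. If $h_1=0$, then taking the constant term in $\tau$ is a homomorphism from $w^{-1}Rw$ to $\C(z)$. By \eqref{eq53}, the function
$$\alpha\big((2-p-p^{-1})h_0^2+bb'(p-p^{-1})^2\big)$$
is then a polynomial in $h_0$. This is impossible, as it has a pole at $\infty$.

{\bf Step 3}: Ideals of finite codimension have bounded codimension.

We identify $R$ with $w^{-1}Rw$, which does not affect Lemma~\ref{lem11}(c). Let $I$ be an ideal of finite codimension and let $g\ne0$ generate
$I\cap\C[\alpha]$. The element $Y=BA-AB$ has nonzero coefficients exactly at $\tau$ and $\tau^{-1}$. So for $f\in\C[\alpha]$ formula \eqref{eq52} gives
$$\Pi_2(YfY)=\gamma_+f^{[1]}+\gamma_-f^{[-1]},$$
where $\gamma_\pm$ are fixed nonzero rational functions. For $f=g$ and $f=\alpha g$ this element lies in $I$. By Lemma~\ref{lem11}(c) it is divisible by $g$
in $\C[z^{\pm1}]$. Taking linear combinations, we see that $g$ divides $\gamma_\pm(\alpha^{[1]}-\alpha^{[-1]})g^{[\pm1]}$. Thus there is a Laurent polynomial
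$\Psi\ne0$, independent of $I$, such that $g$ divides both $\Psi g^{[1]}$ and $\Psi g^{[-1]}$. For $\zeta\in\C^*$ we obtain, by iteration,
$$\ord_\zeta g\le\min\Big\{\sum_{k\ge0}\ord_{p^k\zeta}\Psi,\ \sum_{k\le0}\ord_{p^k\zeta}\Psi\Big\}.$$
The right hand side vanishes for all but finitely many $\zeta$. So the degree of $g$ as a polynomial in $A$ is bounded independently of $I$. By the
symmetry of Step~1, $I$ also contains a nonzero polynomial in $B$ of bounded degree. Now Lemma~\ref{lem11}(b) bounds $\dim R/I$.

An ideal of maximal finite codimension is the smallest ideal of finite codimension. It remains to apply Lemma~\ref{lem1}(b).
\end{proof}

Consider the restrictions to $R$ of the modules
$$M_\pm=G_\pm/G_\pm\tau^{-1},\qquad M(\zeta)=G_0/\big(G_0\tau+G_0(z-\zeta)\big),\quad\text{where }\phi(p\zeta)=0.$$
There are at most six of them. The module $M_\pm$ has the basis $A_\pm^k\cdot1$, $k\ge0$, and is free of rank one over $\C[A]$. The module $M(\zeta)$ has
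the basis $v_k=(\tau^{-1}\phi)^k\cdot1$, $k\ge0$, with
$$Av_k=\alpha(p^{-k}\zeta)v_k+\phi(p^{1-k}\zeta)v_{k-1},\qquad Bv_k=\beta(p^{-k}\zeta)v_k+v_{k+1},$$
and is free of rank one over $\C[B]$. Let $\Sigma(R)$ be the set of simple subquotients of these modules.

\begin{thm}\label{thmAW}
The set $\Sigma(R)$ is finite and contains at most six infinite dimensional modules. Only finitely many simple $\bT$-modules contain a module from
$\Sigma(R)$. The map $V\mapsto\soc_RV$ is a bijection from the set of all other simple $\bT$-modules onto $\Irr(R)\setminus\Sigma(R)$.
\end{thm}

\begin{proof}
In the above bases $A$ and $B$ raise the index by at most one, while $\dim R_n$ grows quadratically. Hence $M_\pm$ and $M(\zeta)$ are cyclic torsion
modules, and they have finite length by Lemma~\ref{lem12}. All their nonzero submodules have finite codimension. So each of them has exactly one
infinite dimensional composition factor.

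We have $\bT=\bigcup_{k\ge0}G_\pm\tau^k$ and $G_\pm\tau^{k+1}/G_\pm\tau^k\cong M_\pm$. Similarly, $\bT=\bigcup_{k\ge0}G_0\tau^{-k}$, with successive
quotients $G_0/G_0\tau$. Factoring $(\tau^{-1}\phi)\tau=\phi(pz)$ into linear factors, we obtain a filtration of $G_0/G_0\tau$ by the modules $M(\zeta)$.
By Lemma~\ref{lem11}(a), the module $\bT/R$ embeds into $\bT/G_+\oplus\bT/G_-\oplus\bT/G_0$. It is therefore a torsion $\Sigma(R)$-module. Thus $\bT$ is an
overring of $R$, and Theorem~\ref{thm3} applies.
\end{proof}

\section{Simple weight modules over $U_q(\fsl_3)$}\label{s6}

Let $q\in\C^*$ not be a root of unity and fix a logarithm of $q$. Set $\eps=q-q^{-1}$ and $[x]=(q^x-q^{-x})/\eps$. The algebra $U=U_q(\fsl_3)$ is generated by
$E_1,E_2,F_1,F_2$ and by commuting elements $K_1,K_2,K_3$ with $K_1K_2K_3=1$, subject to the quantum Serre relations and to
\begin{gather*}
K_iE_k=q^{\delta_{i,k}-\delta_{i,k+1}}E_kK_i,\qquad K_iF_k=q^{\delta_{i,k+1}-\delta_{i,k}}F_kK_i,\\
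[E_i,F_k]=\delta_{i,k}\,\eps^{-1}\big(K_iK_{i+1}^{-1}-K_i^{-1}K_{i+1}\big).
\end{gather*}
A \emph{weight module} is a module on which the $K_i$ act diagonalizably, with arbitrary eigenvalues $\lambda=(\lambda_1,\lambda_2,\lambda_3)$. We use the simply
connected form of the quantum group. This is no restriction, since the simple weight modules over the root lattice form are exactly the restrictions of simple
weight $U$-modules.

Let $U_0$ be the centralizer of $K_1,K_2,K_3$ in $U$. We recall the standard reduction used in \cite{LMZ}. The map $M\mapsto M_\lambda$ is a bijection from the
simple weight modules with $M_\lambda\ne0$ onto the simple $U_0$-modules on which each $K_i$ acts as $\lambda_i$. Its inverse sends $N$ to the unique simple
quotient $L(\lambda,N)$ of $U\otimes_{U_0}N$.

Set $x_1=F_1E_1$, $x_2=F_2E_2$ and
\begin{align*}
X&=E_1E_2-q^{-1}E_2E_1,&Y&=F_2F_1-q^{-1}F_1F_2,\\
X'&=E_1E_2-qE_2E_1,&Y'&=F_2F_1-qF_1F_2.
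\end{align*}
We have $E_1X=qXE_1$, $E_2X=q^{-1}XE_2$, $[E_1,Y]=-q^{-1}F_2K_1^{-1}K_2$ and $[E_2,Y]=F_1K_2K_3^{-1}$. These relations show that the usual Casimir element
$$\Omega=q^2K_1^2+K_2^2+q^{-2}K_3^2+\eps^2\big(qx_1K_1K_2+q^{-1}x_2K_2K_3+qYXK_1K_3\big)$$
commutes with $E_1$ and $E_2$. It is fixed by the anti-involution which interchanges $E_i$ and $F_i$ and fixes $K_i$, so it is central. Replacing $q,K_i,X,Y$ by
$q^{-1},K_i^{-1},X',Y'$ gives a second central element $\Omega'$. Both act by scalars on a simple module. Any pair of scalars can be written as
\begin{equation}\label{eq61}
\chi=q^2l_1^2+l_2^2+q^{-2}l_3^2,\qquad\chi'=q^{-2}l_1^{-2}+l_2^{-2}+q^2l_3^{-2},\qquad l_1l_2l_3=1.
\end{equation}
Fix such $l_i$ and choose $\mu_1,\mu_2\in\C$ with $q^{\mu_i}=l_i/l_{i+1}$. Every weight has the form
$$\lambda(m,n)=(l_1q^{-m},\ l_2q^{m-n},\ l_3q^n),\qquad m,n\in\C.$$

Next we construct weight $U$-modules from modules over the quantum torus $\bT$ with $p=q^2$. We write elements of $\C[z^{\pm1}]$ as functions of a symbol $j$,
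where $z=q^{2j}$. Fix a coset $\Xi\in\C^2/\Z^2$. For a $\bT$-module $V$ set $\widehat V=\bigoplus_{(m,n)\in\Xi}V_{m,n}$, where each $V_{m,n}$ is a copy of $V$ of weight
$\lambda(m,n)$. Let $F_1$, $E_1$, $F_2$, $E_2$ map $V_{m,n}$ to $V_{m+1,n}$, $V_{m-1,n}$, $V_{m,n+1}$, $V_{m,n-1}$, respectively, by the following elements of $\bT$:
\begin{equation}\label{eq62}
\begin{aligned}
F_1&=q^j[m+1-j],\\
E_1&=q^{-j}[\mu_1+n-m+1-j]+\tau^{-1}q^{1-m-j}[j][\mu_1+1-j][\mu_2-n+j],\\
F_2&=[\mu_2-n+j][n-m+1+j]+q^m\tau,\\
E_2&=1.
\end{aligned}
\end{equation}

\begin{lem}\label{lem14}
Formulae \eqref{eq62} make $\widehat V$ a weight $U$-module, on which $\Omega$ and $\Omega'$ act as $\chi$ and $\chi'$.
\end{lem}

\begin{proof}
Each relation to be checked amounts to the vanishing of finitely many Laurent polynomials in $z$, $q^m$, $q^n$ and the $l_i$. So it is enough to check it for generic $l_i$
and for integers $0\ll j\ll m\ll n$. Let $v$ be the generator of the Verma module with highest weight $(l_1,l_2,l_3)$. On this module $\Omega$ and $\Omega'$ act as $\chi$
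and $\chi'$. Choose a nowhere vanishing function $[x]!$ on $\mu_2+\Z$ with $[x]!=[x]\,[x-1]!$. For $0\le j\le m\le n$ set
$$w_{m,n,j}=\frac{q^{-jm}[\mu_2-n+j]!}{[m-j]!\,[n]!}\,F_1^{m-j}F_2^nF_1^jv.$$
The Serre relations imply
$$F_2F_1^k=q^kF_1^kF_2+[k]F_1^{k-1}Y',\qquad F_2^nF_1=q^nF_1F_2^n+[n]Y'F_2^{n-1}.$$
By the second formula, $w_{m,n,j}$ has degree exactly $j$ in $Y'$ with respect to the PBW basis. So these vectors are linearly independent. The two formulae together give
$$[n]F_2F_1^kF_2^{n-1}=[n-k]F_1^kF_2^n+[k]F_1^{k-1}F_2^nF_1.$$
This identity and the usual formula for $[E_i,F_i^k]$ show that the generators act on the $w_{m,n,j}$ by \eqref{eq62}, where $\tau$ raises $j$ by one.
\end{proof}

Taking $V=\bT$, we see that $U_0$ acts on $V_{m,n}$ through a homomorphism $\rho\colon U_0\to\bT$. Denote its image by $R_{m,n}$.

\begin{lem}\label{lem15}
{\hspace{2mm}}
\begin{enumerate}[$($a$)$]
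\item Up to additive constants, $\rho(x_2)$ and $\rho(x_1)$ form a pair $(A,B)$ as in \eqref{eq51}, with $q^m\tau$ in place of $\tau$. They generate $R_{m,n}$.
\item The kernel of $\rho$ is generated by $\Omega-\chi$, $\Omega'-\chi'$ and the elements $K_i-\lambda(m,n)_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\phi=[j][\mu_1+1-j][\mu_2-n+j][m+1-j]$. From \eqref{eq62} we get
\begin{align*}
\rho(x_2)&=q^m\tau+[\mu_2-n+1+j][n-m+j],\\
\rho(x_1)&=[m-j][\mu_1+n-m+1-j]+(q^m\tau)^{-1}\phi.
\end{align*}
Here $a$ and $a'$ equal $\eps^{-2}q^{\pm(\mu_2-m+1)}$, while $b$ and $b'$ equal $\eps^{-2}q^{\mp(\mu_1+n+1)}$. The coefficients of $\phi$ at $z^2$ and $z^{-2}$ are $q^{-2}ab$ and
$q^2a'b'$, as required.

Let $\bar U$ be the quotient of $U_0$ by the ideal in claim~(b). In terms of the triangular decomposition, $U_0=\bigoplus_{r,s\ge0}U^-_{r,s}U^0U^+_{r,s}$, where $(r,s)$ is the bidegree in
$F_1,F_2$ or in $E_1,E_2$. Filter $U_0$ and $\bar U$ by $r+s$. In the associated graded algebra we have $(fe)(f'e')=(ff')(ee')$ for $f,f'\in U^-$ and $e,e'\in U^+$.

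The elements $X$ and $X'$ commute with each other, and they commute with $E_1$ and $E_2$ up to powers of $q$. Their span contains $E_1E_2$ and $E_2E_1$. Hence, for $r\ge s$, the space $U^+_{r,s}$ is
spanned by the products of $E_1^{r-s}$ with monomials of degree $s$ in $X$ and $X'$. Similar statements hold for $r\le s$ and for $U^-$. In $\gr\bar U$ the Casimir elements give $YX=Y'X'=0$, and so
$(YX')(Y'X)=0$ as well. Therefore the bidegree $(r,s)$ contributes to $\gr\bar U$ at most the span of
$$x_i^{|r-s|}(YX')^{\min(r,s)}\qquad\text{and}\qquad x_i^{|r-s|}(Y'X)^{\min(r,s)},$$
where $i=1$ if $r\ge s$ and $i=2$ otherwise. These two elements coincide if $rs=0$. So the component of degree $k>0$ of $\gr\bar U$ has dimension at most $2k$. Furthermore, in $\gr\bar U$ we have
$$\eps^2x_1x_2=-q^{-1}YX'-qY'X,\qquad\eps^2x_2x_1=-qYX'-q^{-1}Y'X.$$
As $q^4\ne1$, it follows that $x_1$ and $x_2$ generate $\gr\bar U$, and hence $\bar U$. This proves claim~(a). By Lemma~\ref{lem11}(b) and the above bound on dimensions, the surjection
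$\bar U\to R_{m,n}$ is injective, which is claim~(b).
\end{proof}

This leads to the classification of simple weight modules.

\begin{thm}\label{thmUq}
Let $\lambda=\lambda(m,n)$ and $R=R_{m,n}$. The following is a complete and irredundant list of the simple weight $U$-modules $M$ with $M_\lambda\ne0$ on which $\Omega$ and $\Omega'$ act by the
scalars \eqref{eq61}.
\begin{enumerate}[$($i$)$]
\item The modules $L(\lambda,N)$, where $N\in\Sigma(R)$. There are finitely many of them, and at most six have $\dim M_\lambda=\infty$.
\item The modules $L(\lambda,\soc_RV)$, where $V$ is a simple $\bT$-module that contains no module from $\Sigma(R)$. This condition excludes only finitely many $V$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem15}(b), the map $M\mapsto M_\lambda$ is a bijection from the modules in question onto $\Irr(R)$. By Lemma~\ref{lem15}(a), we can apply Theorem~\ref{thmAW} to $R$.
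\end{proof}

Apart from countably many modules, the answer does not depend on the choice of a weight.

\begin{cor}\label{cor17}
Fix the scalars $l_i$ and the coset $\Xi$. For all simple $\bT$-modules $V$ outside a countable set, $\widehat V$ has a unique simple submodule, and all its weight spaces indexed by $\Xi$ are
infinite dimensional. These submodules are pairwise non-isomorphic. They exhaust, up to countably many exceptions, the simple weight modules with the Casimir values \eqref{eq61} and with weights in
$\lambda(\Xi)$.
\end{cor}

\begin{proof}
Exclude each $V$ which, for some $(m,n)\in\Xi$, contains a module from $\Sigma(R_{m,n})$, a nonzero finite dimensional $R_{m,n}$-module, or a nonzero vector annihilated by one of the elements
\eqref{eq62}. By Lemma~\ref{lem12} and Theorem~\ref{thmAW}, and since $\bT$ has Krull dimension one, this excludes countably many modules. For the remaining $V$, all $E_i$ and $F_i$ act injectively
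on $\widehat V$. So a nonzero submodule meets every $V_{m,n}$ and hence contains its socle. The intersection of all nonzero submodules is therefore simple, and its weight spaces are these socles. The
other assertions follow from Theorem~\ref{thmUq}.
\end{proof}

\begin{exa}
For $k\in\Z$ and $\gamma\in\C^*$, let $V=\C[z^{\pm1}]$ with $(\tau f)(z)=\gamma z^kf(q^{-2}z)$. This is a simple $\bT$-module, and its isomorphism class determines $k$ and $\gamma q^{2\Z}$. Thus
\eqref{eq62} defines an action of $U$ on Laurent polynomials in three variables. For all but countably many $\gamma$ it has a unique simple submodule, with infinite dimensional weight spaces.
\end{exa}

\section{Simple modules over deformed Kleinian singularities}\label{s7}

Let $\Gamma\subset SL_2(\C)$ be a finite group, let $e\in\C\Gamma$ be the averaging idempotent, and let $\kappa$ be a central element of $\C\Gamma$ with nonzero trace on the regular representation.
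The corresponding noncommutative deformation of $\C^2/\Gamma$ is
$$\cO=eHe,\qquad\text{where }\ H=(\C\langle x,y\rangle\rtimes\Gamma)/(xy-yx-\kappa).$$
By \cite{CH}, $\cO$ is a noetherian domain with $\gr\cO=\C[x,y]^\Gamma$, and it has a smallest ideal of finite codimension. For $\kappa$ outside a countable union of hyperplanes, $\cO$ is hereditary
and Morita equivalent to $H$. We call such $\kappa$ \emph{generic}. Crawley-Boevey \cite{CB} constructed an embedding of $\cO$ into $\bA=\C\langle t,\partial\rangle$ which induces an isomorphism of
skew fields of fractions. Fix this embedding, and let $\Sigma$ be the set of simple subquotients of $(\cO+\cO t+\cO\partial)/\cO$.

\begin{thm}\label{thmKl}
{\hspace{2mm}}
\begin{enumerate}[$($a$)$]
\item The set $\Sigma$ is finite, and only finitely many simple $\bA$-modules contain a module from $\Sigma$. The map $V\mapsto\soc_\cO V$ is a bijection from the set of all other simple
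$\bA$-modules onto $\Irr(\cO)\setminus\Sigma$.
\item If $\kappa$ is generic, then no simple $\bA$-module is excluded. Thus $\Irr(\cO)$ is the disjoint union of a copy of $\Irr(\bA)$ and $\Sigma$. Moreover, $|\Sigma|$ equals the number of
nontrivial irreducible representations of $\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
The algebras $\cO$ and $\bA$ have Krull dimension one by Lemma~\ref{lem1}. So claim~(a) follows from Lemma~\ref{lem2} and Theorem~\ref{thm3}.

Let $\kappa$ be generic. Torsion-free $\cO$-modules are then flat, so $\bA\otimes_\cO\bA$ embeds into $Q(\cO)$ by multiplication. Hence $\bA\otimes_\cO\bA=\bA$ and $\bA\otimes_\cO(\bA/\cO)=0$. It
follows that $\bA\otimes_\cO N=0$ for each $N\in\Sigma$, so $N$ is not contained in any $\bA$-module. By Theorem~\ref{thm3}(a), no other simple module is annihilated by $\bA\otimes_\cO-$. Thus the
category of finitely generated $\bA$-modules is the quotient of that of finitely generated $\cO$-modules by the $\Sigma$-modules of finite length. Quillen's localization sequence \cite{Q} reads
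$$G_1(\cO)\to G_1(\bA)\to\Z^{\Sigma}\to G_0(\cO)\to G_0(\bA)\to0.$$
By his theorem on filtered rings \cite{Q}, we have $G_1(\bA)=\C^*$, $G_0(\bA)=\Z$ and $G_0(\cO)=G_0(H)=G_0(\C\Gamma)$. The first map is surjective as $\C^*\subset\cO$. Comparing ranks, we obtain
claim~(b).
\end{proof}

Corollary~\ref{cor4} transfers these classifications, up to finite sets, to every finitely generated noetherian domain of Krull dimension one which is birational to one of the algebras above. It would
be interesting to compute the exceptional sets in further cases. A natural candidate is the complement of the cubic curve in the Sklyanin plane, which is related to the four-dimensional Sklyanin algebra
by the birational transformations of \cite{RSS}.

\end{document}
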